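\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\BS}{\mathcal{B}\Sigma}
\newcommand{\al}{\mathsf{alph}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\Rd}{\mathsf{R}}
\newcommand{\Ld}{\mathsf{L}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\let\leq\leqslant
\let\geq\geqslant

\title{A Short Route to the Levels $\BS_2$ and $\Sigma_3$ of the\\
Quantifier Alternation Hierarchy on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun showed in 2014 that one can decide whether a regular language
is definable in the fragments $\BS_2$ and $\Sigma_3$ of first-order logic, and
whether two regular languages are $\Sigma_2$-separable. We give short,
self-contained proofs of these three results and of the characterizations that
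come with them. Apart from Ehrenfeucht-Fra\"iss\'e games, the only tool is the
pigeonhole principle. For $\BS_2$, the hardest case, we read a word from each
end for as long as a one-sided ideal of the syntactic monoid stays unchanged. If
the two readings have a long overlap, an equation applies. If not, the word can
be cut and induction applies.
\end{abstract}

A classical way to measure our understanding of a logic on finite words is to
ask for a \emph{decidable characterization}: an effective test that tells which
regular languages the logic can define. The model for such results is the
theorem of Sch\"utzenberger, McNaughton and Papert~\cite{Sch65,MP71}, by which
first-order definability amounts to aperiodicity of the syntactic monoid.

Counting quantifier blocks divides first-order logic into levels $\Sigma_i$,
whose Boolean closures are written $\BS_i$. Simon~\cite{Sim75} characterized
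$\BS_1$, and Knast~\cite{Kna83} its extension by the successor relation. The
level $\Sigma_2$ was settled by Arfi~\cite{Arf87} and by Pin and
Weil~\cite{PW97}. The next levels resisted until Place and
Zeitoun~\cite{PZ14,PZ19} proved the following theorem.

\begin{theorem}[Place and Zeitoun]\label{thm:main}
It is decidable whether a regular language is $\Sigma_2$-separable from another
one. It is decidable whether a regular language is definable in $\Sigma_3$, and
whether it is definable in $\BS_2$.
\end{theorem}

The difficulty is concentrated in $\BS_2$. The proof in~\cite{PZ14} computes
so-called $\Sigma_2$-chains of every length using factorization
forests~\cite{Sim90}. It then analyzes this computation with trees, graphs and
matrices of chains, and concludes with Ramsey's theorem for hypergraphs. Later
proofs come from more general results on the Boolean polynomial closure of a
class of languages: a separation algorithm~\cite{PZ21}, and an algebraic
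characterization~\cite{PZ24,PZ26} that yields much simpler equations for
$\BS_2$. The latter is the work closest to ours. Its proof in~\cite{PZ24} covers
languages by products built from guarded patterns, and obtains a finite cover
from a well-quasi-order. The reworked proof in~\cite{PZ26} also rests on a
construction of covers.

In this paper we prove Theorem~\ref{thm:main} without any of these devices. For
$\BS_2$, we compare two logically equivalent words in a context
$s\,(\cdot)\,t$ taken from the syntactic monoid. Consider the longest prefix of
a word that preserves the right ideal of $s$, and the longest suffix that
preserves the left ideal of $t$. If they overlap widely in both words, a single
use of a Knast-like equation gives the two words the same value. Otherwise, one
of the words splits into a short middle part, which is handled by induction on
the alphabet, and two outer parts, each of which has a context with a smaller
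ideal. The key is that this situation is described by $\Sigma_2$ properties, so
it survives when the factorization is carried back and forth between the two
words. Thus we never have to describe a whole word by a pattern. The argument
does not use separation.

For $\Sigma_2$-separation and for $\Sigma_3$, we keep the saturation rules and
the equation of~\cite{PZ14}, but replace factorization forests by a two-line
lemma on colored sequences. For separation this also removes the nested
induction of the original completeness proof.

Several ingredients come from earlier work. We claim no novelty for our two
equations for $\BS_2$: equations of this kind are those of~\cite{PZ24,PZ26}, and
they go back to Knast~\cite{Kna83} and to Almeida and Kl\'ima~\cite{AK10}.
Comparing a left-to-right and a right-to-left reading is the idea of Kl\'ima's
proof of Simon's theorem~\cite{Kli11} and of Kufleitner and Lauser's proof of
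Knast's theorem~\cite{KL12}. Induction on the ideals of two contexts is a method
of Place and Zeitoun, see for instance~\cite{PZ23}, and
Lemma~\ref{lem:match} is a version for words of their concatenation
principle~\cite[Lemma~3.4]{PZ21}. Cutting at the first and last occurrence of a
color is folklore, and is one of the steps in~\cite{PZ14}. The contribution is
the way these ideas are combined, in particular in Lemmas~\ref{lem:drop}
and~\ref{lem:dicho}.

\head{Organization.} Sections~\ref{sec:words} and~\ref{sec:logic} fix notation.
Sections~\ref{sec:sep}, \ref{sec:sigma} and~\ref{sec:bool} prove the three parts
of Theorem~\ref{thm:main}. Appendix~\ref{app:tools} verifies the standard facts
on games that we use. Appendices~\ref{app:chains} and~\ref{app:orig}, which are
not needed for Theorem~\ref{thm:main}, recover the computation of chains and the
original equations for $\BS_2$ from~\cite{PZ14}.

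\section{Words and Monoids}\label{sec:words}

\head{Words.} Let $A$ be a finite alphabet. We write $\eps$ for the empty word
and $\al(w)$ for the set of letters occurring in $w$. Let
$\emptyset\neq B\subseteq A$. A word of $B^*$ is \emph{$B$-thin} if it is a
letter or if its alphabet is not all of $B$. A \emph{$B$-block} is a word $wa$
with $a\in B$ and $\al(w)=B\setminus\{a\}$. So a $B$-block has alphabet $B$ and
is a product of two $B$-thin words. Reading from left to right, we can write
every word of $B^*$ as a product of $B$-blocks followed by a $B$-thin word.

\begin{lemma}\label{lem:cut}
A finite sequence whose terms are colored with $c$ colors can be cut into at
most $c$ segments, each of which is a single term or begins and ends with terms
of the same color.
\end{lemma}

\begin{proof}
End the first segment at the last term having the color of the first term. This
color is absent from the rest of the sequence, so induction applies.\qed
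\end{proof}

\head{Monoids.} For a finite monoid $M$, let $\omega\geq1$ be such that
$s^\omega$ is idempotent for all $s\in M$. The subsets of $M$ form a finite
monoid $2^M$ under $XY=\{xy\mid x\in X,\ y\in Y\}$. If $x=pxq$ in $M$, then
$x=p^\omega xq^\omega$, which gives the following fact.

\begin{fact}\label{fct:abs}
If $x=pxq$ in a finite monoid, then $x=p^\omega x=xq^\omega$.
\end{fact}

Given a morphism $\alpha:A^*\to M$ and $B\subseteq A$, we set $M_B=\alpha(B^*)$,
and we let $E_B$ be the set of idempotents of the form $\alpha(w)$ with
$\al(w)=B$. Both sets can be read off the image of the morphism
$w\mapsto(\alpha(w),\al(w))$, so they are computable.

\head{Syntactic Order.} For a regular language $L$, write $u\leq v$ if
$xuy\in L$ implies $xvy\in L$ for all words $x,y$. Identifying words that are
below each other gives the \emph{syntactic morphism} $\alpha:A^*\to M$. The
monoid $M$ is finite and computable, and it inherits an order $\leq$ compatible
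with multiplication.

\head{Separation.} A language $L_1$ is \emph{$\Sigma_i$-separable} from $L_2$ if
some $\Sigma_i$-definable language contains $L_1$ and is disjoint from $L_2$.

\section{The Alternation Hierarchy and its Preorders}\label{sec:logic}

First-order formulas speak about the positions of a word, using the order $<$
and one unary predicate for each letter. The class $\Sigma_i$ consists of the
positive Boolean combinations of prenex sentences having $i$ possibly empty
blocks of quantifiers, the first one existential. Negations of $\Sigma_i$
sentences form $\Pi_i$, and their Boolean combinations form $\BS_i$. A language
is in $\Delta_i$ if it is definable in both $\Sigma_i$ and $\Pi_i$.

\head{Preorders.} We define relations $\lesssim_i^k$ on words. If $i=0$ or
$k=0$, then $u\lesssim_i^k v$ always holds. Otherwise, $u\lesssim_i^k v$ means
that
\begin{itemize}
\item[(a)] $v\lesssim_{i-1}^k u$, and
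\item[(b)] whenever $u=u'au''$ with $a\in A$, we can write $v=v'av''$ with
$u'\lesssim_i^{k-1}v'$ and $u''\lesssim_i^{k-1}v''$.
\end{itemize}
This is the $k$-round Ehrenfeucht-Fra\"iss\'e game in which Spoiler starts in
$u$ and may change words $i-1$ times. We write $u\cong^k v$ when
$u\lesssim_2^k v$ and $v\lesssim_2^k u$. The next lemma is the usual
correspondence between games and formulas, see~\cite{Tho87,Str94}.

\begin{lemma}[Folklore]\label{lem:ef}
Each $\lesssim_i^k$ is a preorder that contains $\lesssim_i^{k+1}$. For
$i\geq1$, a language is definable in $\Sigma_i$ iff it is upward closed under
$\lesssim_i^k$ for some $k$. A language is definable in $\BS_2$ iff it is a
union of $\cong^k$-classes for some $k$.
\end{lemma}

The following properties are also standard. They are proved in
Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:tools}
Let $i\geq1$ and $k\geq0$.
\begin{enumerate}
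\item If $u\lesssim_i^k v$ and $u'\lesssim_i^k v'$, then $uu'\lesssim_i^k vv'$.
\item If $u_0\cdots u_n\lesssim_i^{k+n}v$, then $v=v_0\cdots v_n$ with
$u_j\lesssim_i^k v_j$ for all $j$.
\item Let $k\geq2$ and $u\lesssim_i^k v$. Then $\al(u)\subseteq\al(v)$. If
$i\geq2$, then $\al(u)=\al(v)$, and moreover $u=v$ when $|u|\leq1$.
\item If $m,n\geq2^k$, then $u^m\lesssim_i^k u^n$. If also
$v\lesssim_{i-1}^k u$, then $u^n\lesssim_i^k u^nvu^n$.
\item If $n\geq2^k$ and $\al(v)\subseteq\al(u)$, then
$u^n\lesssim_2^k u^nvu^n$.
\end{enumerate}
\end{lemma}

\head{Chains.} Let $\alpha:A^*\to M$ be a morphism into a finite monoid. As
in~\cite{PZ14}, a tuple $(s_1,\dots,s_n)$ is a \emph{$\Sigma_i$-chain} if, for
every $k$, there are words $w_1\lesssim_i^k\cdots\lesssim_i^k w_n$ with
$\alpha(w_j)=s_j$ for all $j$. We call chains of length two
\emph{$\Sigma_i$-pairs}. The first item below holds because $M^2$ is finite, and
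the second follows from Lemma~\ref{lem:ef}.

\begin{fact}\label{fct:pairs}
(1) For $k$ large enough, $u\lesssim_i^k v$ implies that
$(\alpha(u),\alpha(v))$ is a $\Sigma_i$-pair. (2) For $i\geq1$, $(s,t)$ is a
$\Sigma_i$-pair iff $\alpha^{-1}(s)$ is not $\Sigma_i$-separable from
$\alpha^{-1}(t)$.
\end{fact}

\section{Deciding $\Sigma_2$-Separation}\label{sec:sep}

Let $L_1$ be given by a nondeterministic automaton with state set $Q$, and let
$L_2=\alpha^{-1}(F)$ for a morphism $\alpha:A^*\to M$ into a finite monoid. For
a word $w$, set
\[
G_k(w)=\{\alpha(v)\mid w\lesssim_2^k v\}.
\]
This set can only shrink as $k$ grows. By Lemma~\ref{lem:tools},
\begin{equation}\label{eq:G}
G_k(u)G_k(v)\subseteq G_k(uv),\qquad
G_{k+n}(w_0\cdots w_n)\subseteq G_k(w_0)\cdots G_k(w_n).
\end{equation}
For $k\geq2$, the same lemma gives $G_k(w)\subseteq M_B$ when $w\in B^*$, and
$G_k(w)=\{\alpha(w)\}$ when $|w|\leq1$.

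\head{Algorithm.} A \emph{profile} is a tuple $(p,B,X,q)$ with $p,q\in Q$,
$B\subseteq A$ and $X\subseteq M$. Profiles with matching states are multiplied
by $(p,B,X,q)(q,C,Y,q')=(p,B\cup C,XY,q')$. The \emph{$k$-profile} of a path
from $p$ to $q$ with label $w$ is $(p,\al(w),G_k(w),q)$. The algorithm computes
the least set $\Sat$ of profiles such that:
\begin{itemize}
\item[(S1)] $\Sat$ contains the $2$-profiles of the paths of length at most $1$;
\item[(S2)] $\Sat$ is closed under products;
\item[(S3)] if $(p,B,X,q)\in\Sat$ and $Y\subseteq X$, then $(p,B,Y,q)\in\Sat$;
\item[(S4)] if $(q,B,X,q)\in\Sat$ and $XX=X$, then $(q,B,XM_BX,q)\in\Sat$.
\end{itemize}

\begin{proposition}\label{prop:sep}
\emph{(Correctness.)} If $(p,B,X,q)\in\Sat$, then for every $k$ there is a path
from $p$ to $q$ whose label $w$ satisfies $\al(w)=B$ and $X\subseteq G_k(w)$.
\emph{(Completeness.)} There is $\ell$ such that the $\ell$-profile of every
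path is in $\Sat$.
\end{proposition}

\begin{corollary}\label{cor:sep}
$L_1$ is $\Sigma_2$-separable from $L_2$ iff $\Sat$ contains no profile
$(p,B,X,q)$ with $p$ initial, $q$ final and $X\cap F\neq\emptyset$. Hence
$\Sigma_2$-separation is decidable, and the $\Sigma_2$-pairs are computable.
\end{corollary}

Indeed, such a profile gives, for every $k$, words $w\in L_1$ and $v\in L_2$
with $w\lesssim_2^k v$, so no separator exists. If there is no such profile, the
upward closure of $L_1$ under $\lesssim_2^\ell$ is a separator. We now prove the
proposition.

\head{Correctness.} Fix $k$. The property is clear for (S1) and is preserved by
(S3), and by (S2) thanks to~\eqref{eq:G}. For (S4), let $w$ label a loop on $q$
with $\al(w)=B$ and $X\subseteq G_k(w)$. Put $n=2^k$, so that
$X=X^n\subseteq G_k(w^n)$. For every $z\in B^*$, Lemma~\ref{lem:tools}(5) gives
\[
G_k(w^n)\supseteq G_k(w^nzw^n)\supseteq X\,G_k(z)\,X.
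\]
Every element of $M_B$ lies in some such $G_k(z)$, so
$XM_BX\subseteq G_k(w^n)$.

\head{Completeness.} Call a set of paths \emph{captured} if, for some $k$, the
$k$-profiles of all its paths are in $\Sat$. By (S3), every larger $k$ then
works too. Captured sets are closed under finite unions and, by~\eqref{eq:G},
under concatenation. Paths of length at most $1$ are captured. We show by
induction on $B$ that the paths whose label has alphabet $B$ are captured. We
may assume $B\neq\emptyset$, and we call a path thin, or a block, if its label
is $B$-thin, or a $B$-block.

By induction, thin paths are captured, and hence so are blocks, say at rank
$k\geq2$. Let $r=|Q|\,2^{|M|}$. A \emph{group} is a concatenation of $r$ blocks,
and its \emph{color} is the product of their $k$-profiles. Groups are captured.
A path with alphabet $B$ consists of a sequence of groups, fewer than $r$
blocks, and a thin path. Apply Lemma~\ref{lem:cut} to the sequence of groups.
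The number of segments is bounded, so it remains to capture the paths
$\sigma\pi\sigma'$, where $\sigma,\sigma'$ are groups of the same color
$(p,B,X,q)$ and $\pi$ has its label in $B^*$. Such a path leads from $p$ to $q$,
and by~\eqref{eq:G} its label $w$ satisfies $G_{k+2r}(w)\subseteq XM_BX$. So it
suffices to show that
\[
(p,B,XM_BX,q)\in\Sat.
\]
Let $(q_{j-1},B,X_j,q_j)$, for $1\leq j\leq r$, be the $k$-profiles of the
blocks of $\sigma$. Two of the $r+1$ pairs $(X_1\cdots X_j,q_j)$ with
$0\leq j\leq r$ coincide, say those with indices $j<l$. Put
\[
X'=X_1\cdots X_j,\qquad Z=(X_{j+1}\cdots X_l)^\omega,\qquad
X''=X_{l+1}\cdots X_r,
\]
where $\omega$ refers to $2^M$. Then $X=X'ZX''$ and $(q_j,B,Z,q_j)\in\Sat$. By
(S4) and (S2), we get $(p,B,X'ZM_BZX'',q)\in\Sat$. Since
$X',X''\subseteq M_B$,
\[
XM_BX=X'Z\,(X''M_BX')\,ZX''\subseteq X'ZM_BZX'',
\]
and (S3) concludes the proof.\qed

\section{Decidable Characterizations of $\Sigma_3$, $\Pi_3$ and $\Delta_3$}
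\label{sec:sigma}

We prove the characterization given in~\cite{PZ14} for all levels $\Sigma_i$.

\begin{theorem}\label{thm:sigma}
Let $i\geq1$, and let $L$ be a regular language with syntactic morphism
$\alpha:A^*\to M$. Then $L$ is definable in $\Sigma_i$ iff
\begin{equation}\label{eq:sig}
s^\omega\leq s^\omega ts^\omega\qquad
\text{for all $\Sigma_{i-1}$-pairs $(t,s)$.}
\end{equation}
\end{theorem}

Complementing $L$ reverses the syntactic order. So $\Pi_i$ and $\Delta_i$ are
characterized by~\eqref{eq:sig} with $\geq$ and $=$ in place of $\leq$. With
Corollary~\ref{cor:sep}, we obtain the second part of Theorem~\ref{thm:main}.

\begin{corollary}
Membership in $\Sigma_3$, in $\Pi_3$ and in $\Delta_3$ is decidable.
\end{corollary}

\head{Necessity.} Let $L$ be upward closed under $\lesssim_i^k$, and let $(t,s)$
be a $\Sigma_{i-1}$-pair. Choose $v\lesssim_{i-1}^k u$ with images $t$ and $s$,
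and put $n=2^k\omega$. By Lemma~\ref{lem:tools}, we have
$xu^ny\lesssim_i^k xu^nvu^ny$ for all words $x,y$. This gives~\eqref{eq:sig}.

\head{Sufficiency.} By Lemma~\ref{lem:ef}, it is enough to prove the next
proposition. We state it for preorders, because it will be used again in
Section~\ref{sec:bool}.

\begin{proposition}\label{prop:sigma}
Let $\alpha:A^*\to M$ be a morphism into a finite monoid, and let $\leq$ be a
preorder on $M$ that is compatible with multiplication and
satisfies~\eqref{eq:sig}. Then there is $k$ such that $u\lesssim_i^k v$ implies
$\alpha(u)\leq\alpha(v)$.
\end{proposition}

\begin{proof}
Call a language \emph{safe} if, for some $k$, the implication holds for all $u$
in this language and all $v$. Safe languages are closed under subsets, finite
unions and, by Lemma~\ref{lem:tools}(2), concatenation. The language
$A\cup\{\eps\}$ is safe by Lemma~\ref{lem:tools}(3). When $i=1$, this uses
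$1\leq\alpha(w)$ for all $w$, which is an instance of~\eqref{eq:sig}.

We show that $\alpha^{-1}(m)$ is safe for each $m\in M$, by downward induction
on the size of the ideal $MmM$. By induction, the language
\[
K=\{\eps\}\cup\{w\mid MmM\subsetneq M\alpha(w)M\}
\]
is safe, and so is $KA$. Let $\alpha(u)=m$. By repeatedly removing the shortest
prefix that is not in $K$, write $u=u_1\cdots u_nu'$ with
$u_j\in KA\setminus K$ and $u'\in K$. Each $u_j$ is a factor of $u$ outside $K$,
so $M\alpha(u_j)M=MmM$. Color $u_j$ by $\alpha(u_j)$ and apply
Lemma~\ref{lem:cut}. Then $u_1\cdots u_n$ is a product of at most $|M|$ words,
each of which is in $KA$ or has the form
\[
yzy'\quad\text{with}\quad y,y'\in KA,\quad \alpha(y)=\alpha(y')=x,\quad
x\in M\alpha(yzy')M.
\]
It remains to show that the words of this form make up a safe language.

Let $k\geq1$ be large enough for the safety of $KA$ and for
Fact~\ref{fct:pairs}(1) at level $i-1$. Suppose $yzy'\lesssim_i^{k+2}v$. Then
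$v=v_1z'v_2$ with $x\leq\alpha(v_1)$, $x\leq\alpha(v_2)$ and
$z'\lesssim_{i-1}^k z$. Put $s=\alpha(z)x$ and $t=\alpha(z')x$, so that $(t,s)$
is a $\Sigma_{i-1}$-pair. We have $x=(px\alpha(z))\,x\,q$ for some $p,q\in M$.
Fact~\ref{fct:abs} gives $x=(px\alpha(z))^\omega x\in Mxs$, and a second
application gives $x=xs^\omega$. Moreover,~\eqref{eq:sig} for the pair $(s,s)$
gives $s^\omega\leq s^{\omega+1}$, whence
$s^{\omega+1}\leq s^{\omega+2}\leq\dots\leq s^{2\omega}=s^\omega$. Therefore
\[
\alpha(yzy')=xs^{\omega+1}\leq xs^\omega\leq xs^\omega ts^\omega
=x\alpha(z')x\leq\alpha(v),
\]
as required.\qed
\end{proof}

\section{Decidable Characterization of $\BS_2$}\label{sec:bool}

In this section, $\lesssim^k$ stands for $\lesssim_2^k$.

\begin{theorem}\label{thm:bool}
Let $L$ be a regular language with syntactic morphism $\alpha:A^*\to M$. Then
$L$ is definable in $\BS_2$ iff the following equations hold for all
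$B\subseteq A$ and all $e,f\in E_B$:
\begin{gather}
(p\,exe\,q)^\omega=(p\,exe\,q)^\omega\,peq\,(p\,exe\,q)^\omega
\qquad\text{for $x\in M_B$ and $p,q\in M$,}\label{eq:one}\\[1ex]
\begin{gathered}
(epfp')^\omega\,e\,(q'fqe)^\omega=(epfp')^\omega\,epfqe\,(q'fqe)^\omega\\
\text{for $p,p',q,q'\in M_B$.}
\end{gathered}\label{eq:two}
\end{gather}
\end{theorem}

There are finitely many instances to check, so the last part of
Theorem~\ref{thm:main} follows.

\begin{corollary}
Membership in $\BS_2$ is decidable.
\end{corollary}

\subsection{The Equations are Necessary}\label{sec:nec}

Let $L$ be a union of $\cong^k$-classes. Since $\cong^k$ is a congruence,
$u\cong^k v$ implies $\alpha(u)=\alpha(v)$. Put $n=2^k\omega$. Represent $e,f$
by words $E,F$ that are $n$-th powers of words with alphabet $B$. By
Lemma~\ref{lem:tools}(5), we have $E\lesssim^k EzE$ and $F\lesssim^k FzF$ for
all $z\in B^*$. Represent the other elements by words named with the
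corresponding capital letters, chosen in $B^*$ for the elements required to be
in $M_B$.

For~\eqref{eq:one}, let $U=PEXEQ$ and $V=PEQ$. Then $V\lesssim^k U$ and
$\al(V)\subseteq\al(U)$, so
\begin{equation}\label{eq:nec}
U^n\lesssim^k U^nVU^n\lesssim^k U^{2n+1}\lesssim^k U^n.
\end{equation}
For~\eqref{eq:two}, let $G=EPFP'$ and $H=Q'FQE$. Replacing $E$ by $E(PFQ)E$, and
then $F$ by $F(P'EQ')F$, we get
\[
G^nEH^n\lesssim^k G^n\,EPFQE\,H^n\lesssim^k G^{n+1}EH^{n+1}\lesssim^k G^nEH^n.
\]
In both cases the first two words are equivalent, which gives the equation.

\subsection{The Equations are Sufficient}

Assume~\eqref{eq:one} and~\eqref{eq:two}. By Lemma~\ref{lem:ef}, it suffices to
prove the following proposition and take $B=A$ and $s=t=1$.

\begin{proposition}\label{prop:bool}
For all $B\subseteq A$ and $s,t\in M$, there is $k$ such that
$s\alpha(u)t=s\alpha(v)t$ for all $u,v\in B^*$ with $u\cong^k v$.
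\end{proposition}

The case $B=\emptyset$ is trivial. Fix $B\neq\emptyset$ and $s,t\in M$, and
consider the words that make the ideal of $s$, or of $t$, smaller:
\[
\Rd=\{w\in B^*\mid s\alpha(w)M_B\subsetneq sM_B\},\qquad
\Ld=\{w\in B^*\mid M_B\alpha(w)t\subsetneq M_Bt\}.
\]
Neither language contains $\eps$, and we have $\Rd B^*\subseteq\Rd$ and
$B^*\Ld\subseteq\Ld$. We need three lemmas. The first one is the only place
where~\eqref{eq:one} is used.

\begin{lemma}\label{lem:drop}
For $k$ large enough, $\Rd$ and $\Ld$ are upward closed under $\lesssim^k$.
\end{lemma}

\begin{proof}
By left-right symmetry, we only treat $\Rd$. A word $w\in B^*$ is outside $\Rd$
iff $s\in s\alpha(w)M_B$. For $x,y\in M_B$, write $x\leq y$ if
\[
s\in s\,pyq\,M_B\ \Longrightarrow\ s\in s\,pxq\,M_B
\qquad\text{for all $p,q\in M_B$.}
\]
This is a compatible preorder on $M_B$. It suffices to check that
Proposition~\ref{prop:sigma} applies to it, with $i=2$ and $\alpha$ restricted
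to $B^*$.

Let $(x,y)$ be a $\Sigma_1$-pair and $e=y^\omega$. By Lemma~\ref{lem:tools}(3),
there is $C\subseteq B$ with $e\in E_C$ and $x\in M_C$. We must show that
$e\leq exe$. Suppose that $s=sz$, where $z=p\,exe\,qq'$ and $p,q,q'\in M_B$.
By~\eqref{eq:one},
\[
s=sz^\omega=sz^\omega\,peqq'\,z^\omega=s\,peq\,q'z^\omega\in s\,peq\,M_B,
\]
as required.\qed
\end{proof}

The second lemma turns a factorization of one word into equivalent
factorizations of both words, at the price of moving up in the preorder.

\begin{lemma}\label{lem:match}
Let $u\cong^{k+n}v$ and $u=w_0\cdots w_n$. There are factorizations
$u=u_0\cdots u_n$ and $v=v_0\cdots v_n$ such that
$w_j\lesssim^k u_j\cong^k v_j$ for all $j$.
\end{lemma}

\begin{proof}
Starting from $w_0\cdots w_n$, Lemma~\ref{lem:tools}(2) yields an infinite
sequence of factorizations, alternately of $u$ and of $v$, each of which is
factorwise $\lesssim^k$-below the next. Some factorization of $u$ occurs twice.
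Take this one and its successor.\qed
\end{proof}

The third lemma is the case distinction on which the proof rests. Set
$r=2|M|^2+1$.

\begin{lemma}\label{lem:dicho}
Every $u\in B^*$ has a factorization of one of the following two kinds.
\begin{description}
\item[\textup{Thin middle:}] $u=w_0w_1\cdots w_rw_{r+1}$, where $w_1,\dots,w_r$
are $B$-thin, and
\[
\bigl(w_0=\eps\ \text{ or }\ w_1\cdots w_{r+1}\in\Ld\bigr)
\quad\text{and}\quad
\bigl(w_{r+1}=\eps\ \text{ or }\ w_0\cdots w_r\in\Rd\bigr).
\]
\item[\textup{Loop:}] $u=u'u''$, where $u'\notin\Rd$, $u''\notin\Ld$, and some
$e\in E_B$ satisfies $s\alpha(u')e=s\alpha(u')$ and $e\alpha(u'')t=\alpha(u'')t$.
\end{description}
\end{lemma}

\begin{proof}
Since $\eps$ is $B$-thin, a middle part with at most $r$ thin factors is enough.
Consider the longest prefix of $u$ outside $\Rd$ and the longest suffix of $u$
outside $\Ld$. If some position of $u$ belongs to neither, its letter is a thin
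middle. Otherwise, $u=xzy$, where $xz$ is this prefix and $zy$ is this suffix.
Write $z$ as a product of $B$-blocks followed by a $B$-thin word.

Suppose there are fewer than $|M|^2$ blocks. Then $z$ is a product of at most
$r-2$ thin words. Add to $z$ the last letter of $x$, if $x\neq\eps$, and the
first letter of $y$, if $y\neq\eps$. By maximality of $zy$ and $xz$, the result
is a thin middle.

Suppose there are at least $|M|^2$ blocks. Their boundaries give more than
$|M|^2$ factorizations $u=u'u''$, all with $u'\notin\Rd$ and $u''\notin\Ld$. Two
of them have the same pair $(s\alpha(u'),\alpha(u'')t)$. The word $w$ between
these two boundaries has alphabet $B$, and either boundary is a loop for
$e=\alpha(w)^\omega$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:bool}]
We use induction on the pair $(|B|,\ |sM_B|+|M_Bt|)$, ordered
lexicographically. Let $k\geq2$ be large enough for Lemma~\ref{lem:drop} and for
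the finitely many triples smaller than $(B,s,t)$. Let $u,v\in B^*$ with
$u\cong^{k+r+1}v$. We show that $s\alpha(u)t=s\alpha(v)t$.

\head{Case 1: one of the words has a thin middle.} Say this is
$u=w_0\cdots w_{r+1}$. Lemma~\ref{lem:match} gives $u=u_0\cdots u_{r+1}$ and
$v=v_0\cdots v_{r+1}$ with $w_j\lesssim^k u_j\cong^k v_j$.

Let $1\leq j\leq r$. By Lemma~\ref{lem:tools}(3), either $u_j$ and $v_j$ are the
same letter, or they have the same alphabet $C\subsetneq B$, in which case the
induction hypothesis applies to $(C,1,1)$. Either way,
$\alpha(u_j)=\alpha(v_j)$. Put
$m=\alpha(u_1\cdots u_r)=\alpha(v_1\cdots v_r)$. It remains to prove that
\[
s\,\alpha(u_0)\,m\,\alpha(u_{r+1})\,t
=s\,\alpha(v_0)\,m\,\alpha(u_{r+1})\,t
=s\,\alpha(v_0)\,m\,\alpha(v_{r+1})\,t.
\]
If $w_0=\eps$, then $u_0=v_0=\eps$ and the first equality is trivial. Otherwise
$w_1\cdots w_{r+1}\in\Ld$, so $u_1\cdots u_{r+1}\in\Ld$ by
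Lemma~\ref{lem:drop}. This says that $t'=m\alpha(u_{r+1})t$ satisfies
$M_Bt'\subsetneq M_Bt$, and the induction hypothesis for $(B,s,t')$ gives the
first equality. Likewise, either $u_{r+1}=v_{r+1}=\eps$, or
$v_0\cdots v_r\in\Rd$ and the induction hypothesis for
$(B,s\alpha(v_0)m,t)$ gives the second one.

\head{Case 2: both words have a loop.} Let $u=u'u''$ and $v=v'v''$ be these
factorizations, with idempotents $e$ and $f$. Put
\[
x=s\alpha(u'),\quad y=\alpha(u'')t,\qquad x'=s\alpha(v'),\quad y'=\alpha(v'')t.
\]
We have $xM_B=sM_B=x'M_B$ and $M_By=M_Bt=M_By'$. So there are
$p,p',q,q'\in M_B$ with $x'=xp$, $x=x'p'$, $y'=qy$ and $y=q'y'$. Since $xe=x$,
$ey=y$, $x'f=x'$ and $fy'=y'$, it follows that $x\,epfp'=x$ and $q'fqe\,y=y$.
Multiplying~\eqref{eq:two} by $x$ on the left and by $y$ on the right, we obtain
\[
s\alpha(u)t=x\,e\,y=x\,epfqe\,y=x'fy'=s\alpha(v)t.
\]
By Lemma~\ref{lem:dicho}, there is no other case.\qed
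\end{proof}

\section{Conclusion}

We have proved the three decidability results of~\cite{PZ14} by direct
inductions. As before, Straubing's reduction~\cite{Str85} turns the one for
$\BS_2$ into the decidability of dot-depth two. Our argument for $\BS_2$ is
specific to this level, because it uses the alphabet as an induction parameter.
It does not give the generic characterization of~\cite{PZ24,PZ26}, which reaches
dot-depth three, nor the separation algorithm for $\BS_2$ of~\cite{PZ21}. It is
natural to ask whether Lemma~\ref{lem:dicho} has a counterpart that shortens
those proofs as well.

\appendix

\section{Tools}\label{app:tools}

We prove the five items of Lemma~\ref{lem:tools} from conditions (a) and (b).

\head{Item 1.} We use induction on $i+k$, the cases $i=0$ and $k=0$ being
trivial. Condition (a) is an instance of the induction hypothesis. For (b),
match the marked letter within the factor $u$ or $u'$ that contains it, and
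apply the induction hypothesis to the side that contains the other factor.

\head{Item 2.} By iteration, it suffices to treat $n=1$. If $u_0=\eps$, take
$v_0=\eps$. Otherwise, apply (b) to the last letter of $u_0$, cut $v$ just after
the matching letter, and use Item~1.

\head{Item 3.} As soon as $k\geq1$, condition (b) gives
$\al(u)\subseteq\al(v)$. For $i\geq2$, condition (a) gives the converse
inclusion, and in particular only $\eps$ lies above $\eps$. If $u$ is a letter
and $k\geq2$, then (b) writes $v=v'uv''$ with $v',v''$ above $\eps$ at rank
$k-1$, so $v=u$.

\head{Item 4.} We show by induction on $i+k$ that, for $m,n,n'\geq2^k-1$,
\[
u^m\lesssim_i^k u^n,\qquad\text{and}\qquad
u^m\lesssim_i^k u^nvu^{n'}\ \text{ if $i\geq1$ and }v\lesssim_{i-1}^k u.
\]
Let $i,k\geq1$. Condition (a) follows from the induction hypothesis, using
$u^nvu^{n'}\lesssim_{i-1}^k u^{n+1+n'}$ for the second claim. For (b), put
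$N=2^{k-1}-1$, so that $m,n,n'\geq2N+1$. The marked letter lies in a copy of $u$
that has $p$ copies to its left and $q$ to its right. By symmetry, we may assume
$q\geq N$. Match it with the same position in the copy of $u$, inside the prefix
$u^n$, that has $p'=\min(p,N)$ copies to its left. Since $n-p'-1\geq N$, the
induction hypothesis at rank $k-1$ places $u^p$ below $u^{p'}$, and $u^q$ below
$u^{n-p'-1}$ or $u^{n-p'-1}vu^{n'}$, as the case may be. Item~1 concludes.

\head{Item 5.} By definition, $\eps\lesssim_1^k w$ for every $w$. We claim that
$v\lesssim_1^k u^{2^k-1}$ whenever $\al(v)\subseteq\al(u)$. Indeed, match the
marked letter of $v$ in the middle copy of $u$, and use induction on $k$ and
Item~1. Hence $v\lesssim_1^k U$ for $U=u^{2^k}$. Item~4 now gives
$u^n\lesssim_2^k U^n\lesssim_2^k U^nvU^n\lesssim_2^k u^nvu^n$.\qed

\section{Appendix to Section~\ref{sec:sep}: Longer Chains}\label{app:chains}

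The algorithm of~\cite{PZ14} computes $\Sigma_2$-chains of any given length,
together with their compatible sets. The proof of Section~\ref{sec:sep} gives
this too. For $n\geq1$, set
\[
G_k^n(w)=\{(\alpha(v_1),\dots,\alpha(v_n))\mid
w\lesssim_2^k v_1\lesssim_2^k\cdots\lesssim_2^k v_n\}.
\]
For $s\in M$ and $X\subseteq M^n$, the set $\{s\}\times X$ is
\emph{compatible for $B$} if, for every $k$, there is a word $w$ with
$\al(w)=B$, $\alpha(w)=s$ and $X\subseteq G_k^n(w)$. A tuple is a
\emph{$B$-chain} if its singleton is compatible for $B$. A tuple of length at
least two is a $\Sigma_2$-chain iff it is a $B$-chain for some $B$.

\begin{proposition}
Given $\alpha$, $B$ and $n\geq1$, one can compute the sets of $\Sigma_2$-chains
of length $n+1$ that are compatible for $B$.
\end{proposition}

\begin{proof}
Let $Z_B^n$ consist of the tuples that, for every $k$, lie in $G_k^n(z)$ for
some $z\in B^*$. This is a submonoid of $M^n$. We have $Z_B^1=M_B$, and for
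$n\geq2$ the set $Z_B^n$ consists of the $C$-chains of length $n$ with
$C\subseteq B$. So it is computable by induction on $n$.

In Section~\ref{sec:sep}, replace $M$, $G_k$ and $M_B$ by $M^n$, $G_k^n$ and
$Z_B^n$. The inclusions~\eqref{eq:G} still hold: for the second one, apply
Lemma~\ref{lem:tools}(2) to $v_1,\dots,v_n$ in turn. Since $M^n$ is finite,
$G_k^n(w)\subseteq Z_B^n$ for all $w\in B^*$ once $k$ is large enough. Hence the
proof of Proposition~\ref{prop:sep} applies unchanged, with $k$ chosen this
large in the completeness part. Take the automaton with state set $M$ and
transitions $s\xrightarrow{a}s\alpha(a)$. Then $\{s\}\times X$ is compatible for
$B$ iff $(1,B,X,s)\in\Sat$.\qed
\end{proof}

\section{Appendix to Section~\ref{sec:bool}: The Original Equations}
\label{app:orig}

Let $\mathcal{C}_B$ be the set of $B$-chains of length two.
Following~\cite{PZ14}, a triple $(s_1,s_2,s_2')$ is a \emph{$B$-schema} if there
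are a set of pairs $\mathcal{T}$ compatible for $B$ and elements $r_1,r_1'$ such
that $s_1=r_1r_1'$, $(r_1,s_2)\in\mathcal{C}_B\mathcal{T}^\omega$ and
$(r_1',s_2')\in\mathcal{T}^\omega\mathcal{C}_B$. We deduce the characterization
stated in~\cite{PZ14} from Theorem~\ref{thm:bool}.

\begin{theorem}
A regular language is definable in $\BS_2$ iff its syntactic morphism satisfies
\begin{equation}\label{eq:old1}
s_1^\omega s_3^\omega=s_1^\omega s_2s_3^\omega\quad\text{and}\quad
s_3^\omega s_1^\omega=s_3^\omega s_2s_1^\omega
\end{equation}
for all $\Sigma_2$-chains $(s_1,s_2,s_3)$, and
\begin{equation}\label{eq:old2}
(s_2t_2)^\omega s_1(t_2's_2')^\omega
=(s_2t_2)^\omega s_2t_1s_2'(t_2's_2')^\omega
\end{equation}
for all $B\subseteq A$ and all $B$-schemas $(s_1,s_2,s_2')$ and $(t_1,t_2,t_2')$.
\end{theorem}

\head{Necessity.} Take $k$ and $n$ as in Section~\ref{sec:nec}, and write
$\lesssim$ for $\lesssim_2^k$. If $w_1\lesssim w_2\lesssim w_3$, then
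\[
w_1^nw_3^n\lesssim w_1^{n+1}w_3^n\lesssim w_1^nw_2w_3^n
\lesssim w_1^nw_3^{n+1}\lesssim w_1^nw_3^n.
\]
This and its mirror image give~\eqref{eq:old1}.

Consider a $B$-schema $(s_1,s_2,s_2')$. Let $w$ witness the compatibility of
$\mathcal{T}$ at rank $k$, and choose $N\geq2^k$ with
$\mathcal{T}^N=\mathcal{T}^\omega$. The definition gives words of $B^*$
satisfying $yw^N\lesssim w_2$ and $w^Ny'\lesssim w_2'$, where
$yw^N,w_2,w^Ny',w_2'$ have images $r_1,s_2,r_1',s_2'$. Then $w_1=yw^{2N}y'$ has
image $s_1$, and Lemma~\ref{lem:tools} gives $w_1\lesssim w_2zw_2'$ for all
$z\in B^*$. Choose $v_1,v_2,v_2'$ in the same way for $(t_1,t_2,t_2')$. With
$G=w_2v_2$ and $H=v_2'w_2'$, we get
\[
G^nw_1H^n\lesssim G^nw_2v_1w_2'H^n\lesssim G^{n+1}w_1H^{n+1}
\lesssim G^nw_1H^n,
\]
which gives~\eqref{eq:old2}.

\head{Sufficiency.} We derive~\eqref{eq:one} and~\eqref{eq:two}. Let
$z=p\,exe\,q$ be as in~\eqref{eq:one}. The inequalities~\eqref{eq:nec} can be
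arranged for every $k$, with no assumption on the language. So
$(z^\omega,\,z^\omega peq\,z^\omega,\,z^\omega)$ is a $\Sigma_2$-chain,
and~\eqref{eq:old1} gives~\eqref{eq:one}. Taking $B=\emptyset$ and $e=x=q=1$
in~\eqref{eq:one}, we see that $p^\omega=p^{\omega+1}$ for all $p\in M$.

For $e\in E_B$ and $p,q\in M_B$, the triple $(peq,pe,eq)$ is a $B$-schema, as
witnessed by $\mathcal{T}=\{(e,e)\}$. Apply~\eqref{eq:old2} to the schemas
$(p'eq',p'e,eq')$ and $(pfq,pf,fq)$, and multiply by $epf$ on the left and by
$fqe$ on the right. The result is~\eqref{eq:two} with $\omega+1$ in place of
$\omega$, which is the same equation.\qed

\end{document}
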